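\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\bl}{blue}

\title{Counting edges in odd cycles with matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grzesik, Hu and Volec proved that in a graph with $n$ vertices and more than $n^2/4$ edges, at least $(2+\sqrt2)n^2/16-O(n^{15/8})$ edges lie on pentagons. Their proof rests on a computer-generated flag algebra identity. We give a short elementary proof, with error term $O(n^{3/2})$. Its main step is a count of edges along a maximum matching of non-pentagonal edges. A second matching argument leads to an elementary proof of their exact bound for each longer odd cycle.
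\end{abstract}

\section{Introduction}

By Mantel's theorem~\cite{Mantel}, an $n$-vertex graph with more than $n^2/4$ edges has a triangle. Erd\H{o}s, Faudree and Rousseau~\cite{EFR} studied how many vertices and edges of such a graph must lie on odd cycles of a given length. For triangles the minimum number of edges is $2\fl{n/2}+1$. For $C_{2k+1}$ with $k\ge2$ they conjectured the bound $2n^2/9-O(n)$, which comes from the following graph.

\begin{construction}\label{con:clique}
Identify one vertex of a clique of order $\fl{\frac{2n+4}3}$ with one vertex of a balanced complete bipartite graph of order $\fl{\frac{n+1}3}$.
\end{construction}

F\"uredi and Maleki~\cite{FM} found a better example for pentagons.

\begin{construction}\label{con:path}
Take independent sets $A,B,C$ and a clique $D$, and join $A$ to $B$, $B$ to $C$, and $C$ to $D$ completely. The four sizes are $\frac{2-\sqrt2}4n$, $\frac n4$, $\frac n4$ and $\frac{\sqrt2}4n$, adjusted by $O(1)$ so that there are more than $n^2/4$ edges.
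\end{construction}

Here the $\frac{2-\sqrt2}{16}n^2+O(n)$ edges between $A$ and $B$ lie on no pentagon. Using symmetrization, F\"uredi and Maleki proved the lower bounds suggested by the two constructions for graphs with $(1/4+\eps)n^2$ edges; their manuscript~\cite{FM} is described in~\cite{FMtri,GHV}. Grzesik, Hu and Volec~\cite{GHV} showed that one edge above the Mantel threshold suffices. We give new proofs of their two main bounds. The first is \cite[Theorem~1.3]{GHV}, where the error term is $O(n^{15/8})$.

\begin{theorem}\label{thm:c5}
In every $n$-vertex graph with more than $n^2/4$ edges, at least $\frac{2+\sqrt2}{16}n^2-O(n^{3/2})$ edges occur in $C_5$.
\end{theorem}

The second gives \cite[Theorems~1.4 and~1.5]{GHV}. Construction~\ref{con:clique} shows that it is sharp.

\begin{theorem}\label{thm:c7}
Let $k\ge3$ and let $n$ be sufficiently large in terms of $k$. In every $n$-vertex graph with more than $n^2/4$ edges, all but at most $\fl{\frac{n+4}6}\fl{\frac{n+1}6}$ edges occur in $C_{2k+1}$. In particular, at least $2n^2/9-O(n)$ edges do.
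\end{theorem}

The proofs in~\cite{GHV} use two flag algebra identities, involving $756$ and $741$ colored graphs, which were found by semidefinite programming and checked by computer. They also use removal lemmas and a stability theorem. The only result we use without proof is Mantel's theorem.

Our proof of Theorem~\ref{thm:c5} has three steps. If no non-pentagonal edge touches a triangle, a direct count gives the bound with no error term (Proposition~\ref{prop:c5}). Any graph acquires this property after the deletion of $O(n^{3/2})$ edges (Lemma~\ref{lem:clean5}). The deletion may take the graph below the Mantel threshold, but removing $O(\sqrt n)$ vertices of small degree brings it back above (Lemma~\ref{lem:restore}).

We take from~\cite{GHV} the red/blue notation, the observation that blue edges are rarely near triangles, and the plan of deriving the exact bound from an approximate structure by replacing inefficient vertices. Deleting vertices of small degree is a classical device; see~\cite{BCM} for a recent use at the same threshold. The new ingredients are the counts in Propositions~\ref{prop:c5} and~\ref{prop:c7}, which build on the textbook proofs of Mantel's theorem by matchings and by independent sets. The statement of Proposition~\ref{prop:c5} can also be deduced from the symmetrization and case analysis in~\cite[Sections~2 and~3]{FMtri}, but our count needs neither.

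Section~\ref{sec:prelim} contains the notation and the vertex deletion lemma, and Section~\ref{sec:c5} completes the proof of Theorem~\ref{thm:c5}. Sections~\ref{sec:c7} and~\ref{sec:exact} are needed only for Theorem~\ref{thm:c7}. We end with some remarks in Section~\ref{sec:remarks}.

\section{Notation and preliminaries}\label{sec:prelim}

Fix $k\ge2$. A graph with red and blue edges is \emph{admissible} if no blue edge occurs in $C_{2k+1}$. This property passes to subgraphs. We write $\bl(G)$ for the number of blue edges of $G$. Coloring blue exactly the edges that lie on no $C_{2k+1}$ turns both theorems into upper bounds on $\bl(G)$.

An edge is \emph{triangular} if it lies in a triangle. We denote by $\beta(v)$ and $\tau(v)$ the numbers of blue edges and of triangular edges at a vertex $v$. As usual, $N_X(v)$ is the set of neighbors of $v$ in $X$, $\deg_X(v)$ is its size, and $e(X)$ and $e(X,Y)$ count the edges inside $X$ and between $X$ and $Y$. The length of a path is its number of edges. Throughout, $n$ is large and implied constants may depend on $k$.

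We need a weak form of the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}.

\begin{lem}\label{lem:kst}
Fix $\eps>0$ and positive integers $r,s$, and let $L=\lceil 2r/\eps\rceil$. Among any $L$ subsets of an $n$-element set, each of size at least $\eps n$, some $r$ have at least $s$ common elements.
\end{lem}

\begin{proof}
The sizes sum to at least $2rn$, so at least $rn/L$ elements lie in $r$ or more of the sets. At least a $1/\binom Lr$ fraction of these elements lie in the same $r$ sets.
\end{proof}

The next lemma supplies vertices of small degree.

\begin{lem}\label{lem:mindeg}
If $G$ is an admissible non-bipartite $n$-vertex graph with minimum degree at least $0.49n$, then $\bl(G)\le0.02n^2+O(n)$.
\end{lem}

\begin{proof}
Take $L$ from Lemma~\ref{lem:kst} with $\eps=0.49$, $r=k$ and $s=k+5$. Call two vertices, possibly equal, \emph{close} if they have at least $L+4$ common neighbors. For $1\le j\le k$, distinct close vertices $x,y$ are joined by a path of length $2j$ whose interior avoids any four prescribed vertices. Indeed, some $k$ non-prescribed common neighbors $p_1,\dots,p_k$ of $x$ and $y$ have $k+5$ common neighbors, from which we can choose the vertices $q_i$ of a path $xp_1q_1p_2\dots q_{j-1}p_jy$.

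Consequently the ends of a blue edge are not close. Nor is any vertex close to both ends, since we could combine paths of lengths $2$ and $2k-2$. Fix a blue edge $uv$, and partition $V(G)$ into $X$ and $Y$ so that no vertex of $X$ is close to $u$ and no vertex of $Y$ is close to $v$. Each vertex of $X$ has at least $0.49n-O(1)$ neighbors among the at most $0.51n$ vertices outside $N(u)$. Hence any two vertices of $X$ are close, and likewise for $Y$. So all blue edges join $X$ to $Y$.

As $G$ is not bipartite, we may assume that $X$ contains an edge $ww'$. Let $xy$ be a blue edge with $x\in X\setminus\{w,w'\}$ and $y\in Y$. Then $y\notin N(w)$, for otherwise a path of length $2k-2$ would complete $xyww'$ to a $C_{2k+1}$. Moreover, only $O(n)$ edges join $X$ to $N(u)$. Thus all but $O(n)$ blue edges have an end outside $N(u)\cup N(w)$. Since $w$ is not close to $u$, there are at most $0.02n+O(1)$ such vertices.
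\end{proof}

\begin{lem}\label{lem:restore}
Let $G$ be an admissible $n$-vertex graph with $e(G)>n^2/4$ and $\bl(G)\ge n^2/40$. Let $F$ be a set of at most $10^{-6}n^2$ edges, and put $h=\lceil200|F|/n\rceil$. Then $G-F$ has an induced subgraph with $n-h$ vertices and more than $(n-h)^2/4$ edges.
\end{lem}

\begin{proof}
Define the \emph{surplus} of a graph with $m$ vertices and $e$ edges to be $e-m^2/4$. Starting from $G$, delete a vertex of minimum degree $h$ times. Since $h\le n/1000$, the current graph always has $m\ge0.999n$ vertices and at least $0.024n^2$ blue edges. If its surplus is positive, it is not bipartite, so by Lemma~\ref{lem:mindeg} the next deletion raises the surplus by at least $(2m-1)/4-0.49m\ge n/200$. By induction, the final surplus exceeds $hn/200\ge|F|$. It therefore stays positive when $F$ is deleted.
\end{proof}

\section{Pentagons --- proof of Theorem~\ref{thm:c5}}\label{sec:c5}

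In this section $k=2$. An admissible graph is \emph{clean} if no vertex of a triangle is incident to a blue edge.

\subsection{Clean graphs}

\begin{prop}\label{prop:c5}
If $G$ is a clean $n$-vertex graph with $e(G)>n^2/4$, then $\bl(G)<\frac{2-\sqrt2}{16}n^2$.
\end{prop}

In Construction~\ref{con:path}, the numbers $a,b,c,d$ defined below are the sizes of the four parts, and $a'=x=0$.

\begin{proof}
Let $S$ be the set of vertices incident to blue edges, which we may assume is nonempty, and let $T=V(G)\setminus S$. No triangle meets $S$. So vertices of $S$ have independent neighborhoods, and adjacent vertices of $S$ have no common neighbor.

\medskip\noindent\emph{Edges inside $S$.}
Let $M$ be a maximum matching of blue edges, let $R=S\setminus V(M)$, and let $M'$ be a maximal matching in $G[R]$. Put
\[
a=|M|,\qquad a'=|M'|,\qquad b=|S|-a-a'.
\]
The $b-a-a'$ vertices of $S$ not covered by $M\cup M'$ form an independent set. Every vertex has at most one neighbor on each edge of $M\cup M'$, so
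\begin{equation}\label{eq:S}
e(S)\le(a+a')^2+(a+a')(b-a-a')=(a+a')b.
\end{equation}
For the same reason, $V(M)$ spans at most $a^2$ edges. Since $M$ is maximum, $R$ spans no blue edge, and at most one end of each edge of $M$ has blue neighbors in $R$. These neighbors form an independent set, so there are at most $|R|-a'=b-a$ of them. Hence
\begin{equation}\label{eq:blue}
\bl(G)\le a^2+a(b-a)=ab.
\end{equation}

\noindent\emph{Edges between $S$ and $T$.}
Let $C$ be a largest set of the form $N_T(v)$ with $v\in S$, and put $c=|C|$ and $d=|T|-c$. Choose a blue edge $uv$ maximizing $\deg_T(u)+\deg_T(v)$, and write this maximum as $c+x$. Then $x\ge0$ because every vertex of $S$ is on a blue edge, and $x\le d$ because $N_T(u)$ and $N_T(v)$ are disjoint. Summing over the edges of $M$, the edges of $M'$ and the uncovered vertices gives
\begin{equation}\label{eq:ST}
e(S,T)\le a(c+x)+a'(c+d)+(b-a-a')c=ax+a'd+bc.
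\end{equation}

\noindent\emph{Edges inside $T$.}
The sets $N_T(u)$ and $N_T(v)$ each have at most $c$ elements, and hence at least $x$. No vertex of $T$ has neighbors in both, as this would put $uv$ on a pentagon. Thus every vertex of $T$ has at most $c+d-x$ neighbors in $T$. The vertices of the independent set $C$ have at most $d$. Therefore
\begin{equation}\label{eq:T}
e(T)\le\tfrac12\bigl(cd+d(c+d-x)\bigr)=cd+\tfrac12d(d-x).
\end{equation}

Adding \eqref{eq:S}, \eqref{eq:ST} and \eqref{eq:T}, we obtain
\begin{equation}\label{eq:main}
\frac{n^2}4<e(G)\le(a+a'+c)(b+d)+\tfrac12(d-x)(d-2a).
\end{equation}
As $a+a'+b+c+d=n$, the first product equals $n^2/4-y^2$, where $y=b+d-n/2$. So $2y^2<(d-x)(d-2a)$. Since $0\le x\le d$, it follows that $d>2a$ and
\[
\Bigl(y+\frac a{\sqrt2}\Bigr)^2\le2y^2+a^2<d(d-2a)+a^2=(d-a)^2.
\]
Hence $y+a/\sqrt2<d-a$, that is,
\[
b+\Bigl(1+\frac1{\sqrt2}\Bigr)a<\frac n2.
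\]
The AM--GM inequality gives $(1+1/\sqrt2)ab<n^2/16$, or $ab<\frac{2-\sqrt2}{16}n^2$. Now apply~\eqref{eq:blue}.
\end{proof}

\subsection{Arbitrary graphs}

\begin{lem}\label{lem:clean5}
An admissible $n$-vertex graph can be made clean by deleting at most $2n^{3/2}$ edges.
\end{lem}

\begin{proof}
For each ordered pair $(v,x)$ forming a triangular edge, fix a triangle $vxy$. Consider the triples $(u,v,x)$ in which $vx$ is triangular, $uv$ is blue and $u\notin\{x,y\}$. In such a triple, $u$ and $x$ have no common neighbor $w\notin\{v,y\}$, since $uvyxw$ would be a pentagon. So each pair $(u,x)$ belongs to at most two triples, and
\[
\sum_v\tau(v)\max\{\beta(v)-2,0\}\le2n^2.
\]
By the Cauchy--Schwarz inequality,
\[
\sum_v\min\{\beta(v),\tau(v)\}\le\sum_v\Bigl(2+\sqrt{\tau(v)\max\{\beta(v)-2,0\}}\Bigr)\le2n+\sqrt2\,n^{3/2}\le2n^{3/2}.
\]
At each vertex, delete either all blue edges or all triangular edges, whichever are fewer in the original graph.
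\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c5}]
Let $G$ be the given graph, with its non-pentagonal edges colored blue. We may assume that $\bl(G)\ge n^2/40$, since $\frac1{40}<\frac{2-\sqrt2}{16}$. Apply Lemma~\ref{lem:restore} to the set $F$ of edges deleted in Lemma~\ref{lem:clean5}. Then $h=O(\sqrt n)$, and the resulting graph satisfies the hypotheses of Proposition~\ref{prop:c5}. Thus
\[
\bl(G)\le\frac{2-\sqrt2}{16}n^2+|F|+hn=\frac{2-\sqrt2}{16}n^2+O(n^{3/2}).
\]
Subtracting this from $e(G)>n^2/4$ proves the theorem.
\end{proof}

\section{Longer odd cycles --- the approximate structure}\label{sec:c7}

From now on $k\ge3$. Statements involving $o(\cdot)$ refer to a sequence of graphs with $n\to\infty$, and are uniform over the vertices. We begin with the analogues of Proposition~\ref{prop:c5} and Lemma~\ref{lem:clean5}.

\begin{prop}\label{prop:c7}
Let $G$ be an $n$-vertex graph with $e(G)>n^2/4$. Let $T$ be the set of vertices lying in triangles, and let $S$ be a set of vertices with no neighbor in $T$. Then $|T|>2|S|$.
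\end{prop}

\begin{proof}
Put $s=|S|$, $t=|T|>0$ and $R=V(G)\setminus T$, and note that $S\subseteq R$. Let $\alpha$ be the independence number of $G[R]$. No triangle meets $R$, so $\deg_R(v)\le\alpha$ for every vertex $v$. Summing over the complement in $R$ of a largest independent set gives $e(R)\le\alpha(n-t-\alpha)$.

Label $T$ by the residues modulo $t$. The edges with a given label sum form a matching, so $G[T]$ has a matching of size $j\ge e(T)/t$. The two ends of a matching edge have no common neighbor in $R$ and no neighbor in $S$, so together they send at most $n-t-s$ edges to $R$. Hence
\[
e(G)\le\alpha(n-t-\alpha)+j(n-t-s)+(t-2j)\alpha+jt.
\]
The right side is linear in $j\in[0,t/2]$, and at $j=0$ it equals $\alpha(n-\alpha)\le n^2/4$. It must therefore exceed $n^2/4$ at $j=t/2$, which gives
\[
\frac{n^2}4<\frac{(n-t)^2}4+\frac{t(n-s)}2=\frac{n^2}4+\frac{t(t-2s)}4.\qedhere
\]
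\end{proof}

\begin{lem}\label{lem:clean7}
One can delete $o(n^2)$ edges from an admissible $n$-vertex graph so that no end of a blue edge is adjacent to a vertex of a triangle.
\end{lem}

\begin{proof}
Fix $\eps>0$, and let $S=\{v:\beta(v)\ge\eps n\}$ and $T=\{v:\tau(v)\ge\eps n\}$. Delete the blue edges at vertices outside $S$, the triangular edges at vertices outside $T$, and all edges $vx$ with $v\in S$ and $x\in T$. The remaining graph has the required property. There are at most $2\eps n^2$ edges of the first two kinds, so it suffices to prove the same bound for the third kind.

If that bound fails, at least $\eps n$ vertices of $S$ have at least $\eps n$ neighbors in $T$. Lemma~\ref{lem:kst} then gives a complete bipartite graph $K$ with sides $S'\subseteq S$ and $T'\subseteq T$, both of size $\max\{k,\lceil3/\eps\rceil\}$. Since $\sum_{x\in T'}\tau(x)\ge3n$, some vertex $y\notin V(K)$ sends three triangular edges to $T'$. Choose a triangle $xyz$ with $x\in T'$, and a neighbor $x'\in T'\setminus\{x,z\}$ of $y$. Similarly, some vertex $u\notin V(K)\cup\{y,z\}$ has three blue neighbors in $S'$. Two of them, $v$ and $v'$, differ from $z$. The path $vuv'xzyx'$ contains a blue edge, and a path of length $2k-5$ in $K$ completes it to a $C_{2k+1}$, a contradiction.
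\end{proof}

\begin{cor}\label{cor:structure}
Let $G$ be an admissible $n$-vertex graph with $e(G)>n^2/4$ and $\bl(G)\ge n^2/36-o(n^2)$. Then $G$ has disjoint vertex sets $A,B,D$ with $|A|,|B|=n/6+o(n)$ and $|D|=2n/3+o(n)$ such that
\begin{itemize}
\item each vertex of $D$ is adjacent to all but $o(n)$ vertices of $D$;
\item each vertex of $A$ has blue edges to all but $o(n)$ vertices of $B$, and vice versa;
\item each vertex of $A\cup B$ has $o(n)$ neighbors in $D$.
\end{itemize}
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:restore} to the edges deleted in Lemma~\ref{lem:clean7}. The resulting graph $G'$ has lost only $o(n)$ vertices and $o(n^2)$ edges. Working in $G'$, let $S$ be the set of ends of blue edges and $T$ the set of vertices of triangles. These sets are disjoint and no edge joins them. Mantel's theorem gives $|S|^2/4\ge e(S)\ge n^2/36-o(n^2)$, and Proposition~\ref{prop:c7} gives $|T|>2|S|$. Hence $|S|=n/3+o(n)$, $|T|=2n/3+o(n)$ and $e(T)\ge2n^2/9-o(n^2)$.

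Let $D=T$, let $A$ be a largest independent subset of $S$, and let $B=S\setminus A$. Counting as in F\"uredi's proof of stability~\cite{Furedi}, we have
\[
e(S)+e(B)=\sum_{v\in B}\deg_S(v)\le|A||B|\le|S|^2/4\le\bl(G')+o(n^2)\le e(S)+o(n^2).
\]
Thus $e(B)=o(n^2)$ and $|A|,|B|=n/6+o(n)$, and all but $o(n^2)$ pairs in $A\times B$ are blue edges.

Back in $G$, call a pair \emph{bad} if it is a non-edge inside $D$, a pair in $A\times B$ that is not a blue edge, or an edge between $A\cup B$ and $D$. There are $\eta n^2$ bad pairs with $\eta=o(1)$. Discard from $A$, $B$ and $D$ the at most $2\sqrt\eta\,n$ vertices lying in more than $\sqrt\eta\,n$ bad pairs.
\end{proof}

\section{The exact bound --- proof of Theorem~\ref{thm:c7}}\label{sec:exact}

Put $g(m)=\fl{m^2/4}$, so that $g\bigl(\fl{\frac{n+1}3}\bigr)=\fl{\frac{n+4}6}\fl{\frac{n+1}6}$. Suppose that there are arbitrarily large admissible graphs $G$ with $e(G)>n^2/4$ and $\bl(G)>g\bigl(\fl{\frac{n+1}3}\bigr)$. We shall find an integer $m=n/3+o(n)$ with
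\begin{equation}\label{eq:goal}
\bl(G)\le g(m)\qquad\text{and}\qquad e(G)\le\binom{n+1-m}2+g(m).
\end{equation}
This gives a contradiction. Indeed, $\frac12(n+1-m)(n-m)+\frac14m^2$ decreases for $m\le2n/3$ and equals $n^2/4$ at $m=(n+2)/3$, so the second inequality forces $m\le\fl{\frac{n+1}3}$.

Take $A,B,D$ from Corollary~\ref{cor:structure}. Let $A^*$, $B^*$ and $D^*$ be the sets of vertices with at least $n/100$ neighbors in $B$, $A$ and $D$, respectively. They contain $A$, $B$ and $D$, respectively, and $D^*$ is disjoint from $A\cup B$.

\begin{claim}\label{cl:D}
For $3\le\ell\le2k$, any distinct $p,q\in D^*$ are joined by a path of length $\ell$ with interior in $D$. In particular, all edges inside $D^*$ are red.
\end{claim}

\begin{proof}
Greedily extend a path from $p$ by $\ell-2$ steps into $D\setminus\{q\}$. Its last vertex is adjacent to all but $o(n)$ vertices of $N_D(q)$, so two more steps reach $q$.
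\end{proof}

\begin{claim}\label{cl:AB}
No path of length $2$ or $4$ joins $A^*$ to $B^*$. The sets $A^*$ and $B^*$ are independent.
\end{claim}

\begin{proof}
Given such a path, extend it greedily from its end in $A^*$, alternating between $B$ and $A$, until it has length $2k-2$. Its ends are now $x\in A^*$ and $y\in B^*$. Some blue edge between $N_B(x)$ and $N_A(y)$ avoids the path and completes it to a $C_{2k+1}$, a contradiction. An edge inside $A^*$ or $B^*$ would extend to a path of length $2$ between the two sets.
\end{proof}

In particular, no vertex has neighbors in both $A$ and $B$. So every vertex outside $D^*$ has degree at most $n/6+n/100+o(n)<n/5$.

We now set some vertices aside, always measuring degrees in $G$. First remove every vertex of degree less than $n/7$. Then, for as long as possible, remove a pair of vertices $x,y\notin D^*$ with $\beta(x)+\beta(y)<n/7$. The remaining graph $G_0$ contains $A\cup B\cup D$. Let $D_0=D^*\cap V(G_0)$. Every other vertex of $G_0$ has at least $n/7-n/100-o(n)>n/8$ neighbors in $A\cup B$. Put it in $A_0$ if these all lie in $B$, and in $B_0$ if they all lie in $A$. Then $A_0\subseteq A^*$ and $B_0\subseteq B^*$ are independent sets of size $n/6+o(n)$.

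\begin{claim}\label{cl:star}
We have $e(A_0,D_0)\le|A_0|$ and $e(B_0,D_0)\le|B_0|$.
\end{claim}

\begin{proof}
Suppose that $xp$ and $yq$ are disjoint edges with $x,y\in A_0$ and $p,q\in D_0$. For each common neighbor $w\in B$ of $x$ and $y$, Claim~\ref{cl:D} completes $pxwyq$ to a $C_{2k+1}$. Hence
\[
\beta(x)\le|B\setminus N(y)|+n/100+o(n)\le n/24+n/100+o(n)<n/14,
\]
and likewise for $y$. This pair could have been removed, a contradiction. So the edges between $A_0$ and $D_0$, if any, form a star. It has at most $|A_0|$ edges if its center is in $D_0$, and at most $n/100+o(n)<|A_0|$ edges otherwise. The same argument applies to $B_0$.
\end{proof}

\begin{claim}\label{cl:G0}
Let $m_0=|A_0|+|B_0|+1$. Then $\bl(G_0)\le g(m_0)$ and $e(G_0)\le\binom{|D_0|}2+g(m_0)$.
\end{claim}

\begin{proof}
Note that $|A_0||B_0|+\max\{|A_0|,|B_0|\}\le g(m_0)$. If $A_0$ or $B_0$ sends no edge to $D_0$, both bounds follow from Claims~\ref{cl:D} and~\ref{cl:star}.

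Otherwise, consider any edges $xp$ and $yq$ with $x\in A_0$, $y\in B_0$ and $p,q\in D_0$. By Claim~\ref{cl:AB}, the vertices $p$ and $q$ are distinct and have no common neighbor in $D$. Thus $D_0$ contains at least $|D|-2>|A_0|+|B_0|$ non-edges, and Claim~\ref{cl:star} gives the bound on $e(G_0)$.

Suppose that $i$ vertices of $A_0$ and $j$ vertices of $B_0$ send a blue edge to $D_0$. By Claim~\ref{cl:D} with $\ell=2k-1$, each of them has just one neighbor in $D_0$. By the same claim with $\ell=2k-2$, no two of them are adjacent. Therefore
\[
\bl(G_0)\le|A_0||B_0|-ij+i+j\le|A_0||B_0|+\max\{i,j\}\le g(m_0).\qedhere
\]
\end{proof}

Finally, suppose that we removed $r$ single vertices and $s$ pairs, and let $m=m_0+r+s=n/3+o(n)$. Then $n+1-m=|D_0|+s$. Since $m_0=n/3+o(n)$ and $|D_0|=2n/3+o(n)$,
\[
g(m)\ge g(m_0)+\frac{(r+s)n}7\qquad\text{and}\qquad\binom{n+1-m}2\ge\binom{|D_0|}2+\frac{2sn}5.
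\]
The removed vertices are incident to at most $(r+s)n/7$ blue edges, and to at most $rn/7+2sn/5$ edges in all. So Claim~\ref{cl:G0} yields~\eqref{eq:goal}, and Theorem~\ref{thm:c7} follows.\qed

\section{Concluding remarks}\label{sec:remarks}

Inequality~\eqref{eq:main} explains the part sizes in Construction~\ref{con:path}. The estimates that follow it are tight when $x=0$, $y=a/\sqrt2$ and $b=(1+1/\sqrt2)a=n/4$. These conditions give $a=\frac{2-\sqrt2}4n$ and $d=\frac{\sqrt2}4n$.

Grzesik, Hu and Volec~\cite{GHV} also give stability theorems and describe all large extremal graphs. For pentagons, their description expresses the exact minimum for large $n$ through an integer quadratic program. We have not reproved these further results. It would be interesting to know whether the count in Proposition~\ref{prop:c5} can be carried out without first making the graph clean, so as to give a linear error term directly.

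\end{document}
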